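\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title{A replacement argument for the annealed pinning model with Gaussian long-range correlated disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the annealed pinning model in a Gaussian environment with correlations $(\rho_n)$. Poisat proved that near criticality its free energy is comparable to the homogeneous one if $\sum n|\rho_n|<\infty$, and is equivalent to a constant multiple of it if the correlations decay exponentially. We give a short and elementary proof of both statements. It consists in fixing the number of contacts and changing the law of the interarrival times one at a time; the exact asymptotics then follow from convexity. No transfer operator is involved, and $\sum n|\rho_n|<\infty$ turns out to be enough for the exact asymptotics as well. We also recover the large-temperature expansion of the annealed critical curve.
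\end{abstract}

\vspace{1cm}
Pinning models describe a polymer that is rewarded for touching a line, and that sticks to the line once the reward exceeds a critical value. When the rewards are Gaussian and correlated, averaging over them creates a pair interaction between the contacts, and the renewal structure that makes the homogeneous model solvable is lost. Poisat \cite{Poisat} determined the critical behaviour of this annealed model by means of Sarig's thermodynamic formalism for countable Markov shifts \cite{Sarig03, Sarig06}. The purpose of this note is to obtain his theorems, the sharper one under a weaker hypothesis, from a single comparison inequality whose proof takes a few lines.

Section 1 presents the model and earlier work, and Section 2 states the results. The comparison inequality is established in Section 3. It is used in Section 4 to prove Theorems \ref{bounds} and \ref{sharp}, on the critical behaviour. Theorem \ref{curve}, on the critical curve, is proved in Section 5.

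\section{Introduction}

\paragraph{The general model.}
Let $T_1,T_2,\ldots$ be i.i.d.\ random variables with values in $\mathbb{N}^*=\{1,2,\ldots\}$, such that
\begin{equation*}
K(n):=P(T_1=n)=L(n)n^{-(1+\alpha)}>0,\qquad \sum_{n\geq1}K(n)=1,
\end{equation*}
where $\alpha\geq0$ and $L$ is slowly varying. Write $m=\sum_n nK(n)\in(1,\infty]$. The contacts are the points $\tau_0=0$ and $\tau_N=T_1+\dots+T_N$, and $\delta_n$ is the indicator of the event $\{n\in\tau\}$. Given an environment $\omega$ with law $\mathbb{P}$, independent of $\tau$, and parameters $\beta\geq0$ and $h\in\mathbb{R}$, the partition function is
\begin{equation*}
Z^{\omega}_{n,\beta,h}=E\Big[\exp\Big(\sum_{k=1}^n(\beta\omega_k+h)\delta_k\Big)\delta_n\Big].
\end{equation*}
For a stationary, ergodic and integrable environment, its exponential growth rate is a deterministic number $F(\beta,h)$, the quenched free energy. We refer to \cite{Giacomin} for background.

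\paragraph{Homogeneous case.}
For $\beta=0$ the critical point is $h=0$, and the following is classical \cite[Theorem 2.1]{Giacomin}. We need it only to turn our comparisons with $F(0,\cdot)$ into power laws.

\begin{theo}\label{hom}
Let $\alpha>0$ and $\gamma=\max(1,1/\alpha)$. There is a slowly varying function $\tilde L$ such that $F(0,\delta)\sim\tilde L(1/\delta)\delta^{\gamma}$ as $\delta\searrow0$. If $\alpha\geq1$ then $\tilde L(1/\delta)\to1/m$, with $1/\infty=0$.
\end{theo}

\paragraph{Independent disorder and annealing.}
The annealed partition function, free energy and critical point are
\begin{gather*}
Z^a_{n,\beta,h}=\mathbb{E}Z^{\omega}_{n,\beta,h},\qquad F^a(\beta,h)=\lim_{n\to\infty}\frac1n\log Z^a_{n,\beta,h},\\
h_c^a(\beta)=\sup\{h:F^a(\beta,h)=0\}.
\end{gather*}
One has $F\leq F^a$, and the effect of disorder is usually measured against this bound. For independent standard Gaussian variables $F^a(\beta,h)=F(0,h+\beta^2/2)$, so annealing merely shifts the critical point.

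\paragraph{Correlated case.}
Gaussian correlations of finite range were treated with Perron--Frobenius matrices in \cite{PoisatFinite}, and a hierarchical model was studied in \cite{BT}. For infinite range we know of two approaches to the annealed critical behaviour.

In \cite{Poisat}, the partition function is expressed through a Ruelle--Perron--Frobenius operator. When $\sum n|\rho_n|<\infty$, the eigenfunction and Gibbs measure provided by \cite{Sarig03} give the free energy up to multiplicative constants. When the decay is exponential, the pressure asymptotics of \cite{Sarig06} give an exact equivalent.

Independently, Berger \cite{Berger} obtained bounds up to constants from a quasi-renewal property. His proof expands the partition function around the critical point, and then compares the Laplace transform of the critical partition function with that of $P(n\in\tau)$. It does not give an exact equivalent.

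Later works on the Gaussian model concern the quenched critical curve \cite{BP}, the localized phase \cite{GLZ} and scaling limits \cite{SWW}.

\section{Model and results}

\paragraph{Assumptions and preliminaries.}
From now on $\omega$ is a centered stationary Gaussian sequence of unit variance, with $\rho_n=\mathbb{E}(\omega_0\omega_n)$ and $\sum_n|\rho_n|<\infty$. Put $u=h+\beta^2/2$. Integrating out $\omega$ gives
\begin{equation}\label{Za}
Z^a_{n,\beta,h}=E\Big[\exp\Big(u\sum_{k=1}^n\delta_k+\beta^2\sum_{1\leq k<l\leq n}\rho_{l-k}\delta_k\delta_l\Big)\delta_n\Big].
\end{equation}
We will not use that $\rho$ is a covariance, so everything below applies to (\ref{Za}) for any summable real sequence.

We describe a configuration by its gaps $t=(t_1,\ldots,t_N)\in(\mathbb{N}^*)^N$, and set
\begin{equation}\label{HZ}
H_N(t)=\sum_{1\leq i\leq j\leq N}\rho_{t_i+\dots+t_j},\qquad
Z_n=\sum_{N\geq1}e^{uN}\!\!\sum_{t_1+\dots+t_N=n}\!\!e^{\beta^2H_N(t)}\prod_{i=1}^NK(t_i).
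\end{equation}
This is (\ref{Za}) with the pairs $(0,l)$ added to the double sum. Hence $|\log Z_n-\log Z^a_{n,\beta,h}|\leq\beta^2\sum_k|\rho_k|$, and we may work with $Z_n$.

The next bound says that one gap carries little interaction. It is a version of the pair count used in \cite[Section 3.1]{Berger}. Let
\begin{equation*}
r(n)=\sum_{k\geq n}k|\rho_k|.
\end{equation*}

\begin{lem}\label{count}
For all $t\in(\mathbb{N}^*)^N$ and $1\leq\ell\leq N$,
\begin{equation*}
\sum_{(i,j):\,i\leq\ell\leq j}|\rho_{t_i+\dots+t_j}|\leq r(t_\ell).
\end{equation*}
\end{lem}

\begin{proof}
Suppose that $i\leq\ell\leq j$ and $t_i+\dots+t_j=k$. Then $k\geq t_\ell$ and $\ell-k<i\leq\ell$. Moreover $i$ and $k$ determine $j$. So each $k\geq t_\ell$ occurs at most $k$ times, and no other $k$ occurs.
\end{proof}

Taking $\ell=N$ in the concatenation of $t\in(\mathbb{N}^*)^N$ and $t'\in(\mathbb{N}^*)^M$, we get
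\begin{equation}\label{concat}
|H_{N+M}(t,t')-H_N(t)-H_M(t')|\leq r(1).
\end{equation}
To handle sequences with $r(1)=\infty$, let a superscript $[q]$ indicate that $\rho_k$ is replaced by $\rho_k\ind{\{k\leq q\}}$, and put $s_q=\sum_{k>q}|\rho_k|$. For fixed $i$ the sums $t_i+\dots+t_j$ are distinct, so
\begin{equation}\label{trunc}
|H_N|\leq Ns_0,\qquad |H_N-H_N^{[q]}|\leq Ns_q.
\end{equation}

\begin{pr}\label{exist}
The limit $F^a(\beta,h)$ exists and belongs to $[0,\infty)$.
\end{pr}

\begin{proof}
The term $N=1$ in (\ref{HZ}) gives $\liminf\frac1n\log Z_n\geq0$. Since $N\leq n$, we also have $Z_n\leq e^{n(|u|+\beta^2s_0)}$. If $r(1)<\infty$, then $Z_{n+n'}\geq e^{-\beta^2r(1)}Z_nZ_{n'}$ by (\ref{concat}), and Fekete's lemma gives the limit. The general case follows because $\frac1n|\log Z_n-\log Z_n^{[q]}|\leq\beta^2s_q$, which tends to $0$ as $q\to\infty$.
\end{proof}

\paragraph{Main results.}
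The first theorem compares the annealed and homogeneous free energies in the whole localized phase.

\begin{theo}\label{bounds}
Assume that $\sum_n n|\rho_n|<\infty$. Let $\beta>0$ and $C_\beta=\exp(2\beta^2\sum_n n|\rho_n|)$. For every $\delta>0$,
\begin{equation*}
F(0,\delta/C_\beta)\leq F^a(\beta,h_c^a(\beta)+\delta)\leq F(0,C_\beta\delta).
\end{equation*}
If $m<\infty$, then for every $\delta>0$ we also have
\begin{equation*}
\frac{\delta}{mC_\beta}\leq F^a(\beta,h_c^a(\beta)+\delta)\leq\delta.
\end{equation*}
\end{theo}

The second gives the exact critical behaviour under the same hypothesis.

\begin{theo}\label{sharp}
Assume that $\sum_n n|\rho_n|<\infty$ and let $\beta>0$. There is $\kappa_\beta\in[1/C_\beta,C_\beta]$ such that
\begin{equation}\label{sharpeq}
F^a(\beta,h_c^a(\beta)+\delta)=F\big(0,(1+o(1))\,\delta/\kappa_\beta\big)\qquad\text{as }\delta\searrow0.
\end{equation}
Consequently, if $\alpha>0$ and $\gamma$, $\tilde L$ are as in Theorem \ref{hom}, then as $\delta\searrow0$:
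\begin{enumerate}
\item if $0<\alpha<1$, $\;F^a(\beta,h_c^a(\beta)+\delta)\sim\kappa_\beta^{-1/\alpha}\tilde L(1/\delta)\,\delta^{1/\alpha}$;
\item if $\alpha=1$ and $m=\infty$, $\;F^a(\beta,h_c^a(\beta)+\delta)\sim\kappa_\beta^{-1}\tilde L(1/\delta)\,\delta$, where $\tilde L(1/\delta)\to0$;
\item if $m<\infty$, $\;F^a(\beta,h_c^a(\beta)+\delta)\sim\delta/(m\kappa_\beta)$.
\end{enumerate}
\end{theo}

\begin{rmk}
These two statements contain Theorems 2.1 and 2.2 of \cite{Poisat}. The first display of Theorem \ref{bounds} has the form of Berger's result \cite{Berger}, here with an explicit constant and for all $\beta$ and $\delta$. The equivalents in Theorem \ref{sharp} were proved in \cite{Poisat} for exponentially decaying correlations. To our knowledge they are new under the sole assumption $\sum n|\rho_n|<\infty$.
\end{rmk}

We also reprove Theorem 2.3 of \cite{Poisat}, for which summable correlations suffice.

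\begin{theo}\label{curve}
If $\sum_n|\rho_n|<\infty$, then
\begin{equation*}
\lim_{\beta\searrow0}\frac{h_c^a(\beta)}{\beta^2}=-\frac12-\sum_{n\geq1}\rho_nP(n\in\tau).
\end{equation*}
\end{theo}

\paragraph{Outline of the proofs of Theorems \ref{bounds} and \ref{sharp}.}
We fix the number of gaps instead of their total length. This is the classical constant-pressure ensemble for one-dimensional gases \cite{Takahashi}. The problem becomes to estimate the loss of pressure when $K(n)$ is changed into $K(n)e^{-bn}$, a reduction that is also made in \cite{Poisat}. The partition function is now linear in the weight of each gap. We can therefore change these weights one by one, as in Lindeberg's proof of the central limit theorem \cite{Lindeberg}, and Lemma \ref{count} controls each step. This gives Theorem \ref{bounds}, and takes the place of the induction with the eigenfunction in \cite{Poisat}.

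If $m<\infty$, the exact asymptotics follow from concavity in $b$. If $m=\infty$, the mass removed from $K$ lies on long gaps, which hardly interact. Almost the same loss is then obtained by removing this mass from a single large gap length $R$. For that perturbation, concavity again provides a derivative.

\paragraph{Outline of the proof of Theorem \ref{curve}.}
The pressure is approximated within $\beta^2r(1)/N$ by a system of $N$ gaps, which we expand in $\beta^2$. The passage to summable correlations is by truncation, as in \cite{Poisat}.

\section{The pressure of a weight}

In this section and the next, $\beta\geq0$ is fixed and $r(1)<\infty$. We write $\varepsilon(n)=\beta^2r(n)$. This sequence decreases to $0$, and $C_\beta=e^{2\varepsilon(1)}$.

\subsection{Definitions}

A \emph{weight} is a summable function $\mu:\mathbb{N}^*\to(0,\infty)$. For bounded $g$ we write $\langle\mu,g\rangle=\sum_n\mu(n)g(n)$. Define
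\begin{equation*}
A_N(\mu)=\sum_{t\in(\mathbb{N}^*)^N}e^{\beta^2H_N(t)}\prod_{i=1}^N\mu(t_i),\qquad p(\mu)=\lim_{N\to\infty}\frac1N\log A_N(\mu).
\end{equation*}
By (\ref{concat}), $\log A_N+\varepsilon(1)$ is subadditive and $\log A_N-\varepsilon(1)$ is superadditive. So the \emph{pressure} $p(\mu)$ exists, and
\begin{equation}\label{unif}
\Big|p(\mu)-\frac1N\log A_N(\mu)\Big|\leq\frac{\varepsilon(1)}{N}\qquad\text{for all }N\geq1.
\end{equation}

\subsection{Two lemmas}

\begin{lem}\label{convex}
For every $f:\mathbb{N}^*\to[0,\infty)$, the function $y\mapsto p(\mu e^{-yf})$ is convex and continuous on $[0,\infty)$.
\end{lem}

\begin{proof}
The function $y\mapsto\log A_N(\mu e^{-yf})$ is convex by H\"older's inequality and continuous by dominated convergence. The limit is uniform by (\ref{unif}).
\end{proof}

Let $\mathcal{G}$ be the set of functions $g:\mathbb{N}^*\to(0,\infty)$ such that $|\log g(n)|\leq\varepsilon(n)$ for all $n$.

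\begin{lem}[Replacement]\label{replace}
Let $\mu,\mu'$ be weights and $c>0$. If $\langle\mu,g\rangle\leq c\,\langle\mu',g\rangle$ for all $g\in\mathcal{G}$, then $p(\mu)\leq p(\mu')+\log c$.
\end{lem}

\begin{proof}
For $0\leq\ell\leq N$, let $B_\ell$ be the sum defining $A_N$ in which $t_1,\ldots,t_\ell$ are weighted by $\mu$ and $t_{\ell+1},\ldots,t_N$ by $\mu'$. Fix $\ell\geq1$ and freeze all gaps except $t_\ell$. Only the terms of $H_N$ with $i\leq\ell\leq j$ depend on $t_\ell$. By Lemma \ref{count}, therefore,
\begin{equation*}
e^{\beta^2H_N(t)}=w\,g(t_\ell),
\end{equation*}
where $w>0$ and $g\in\mathcal{G}$ are determined by the frozen gaps. Summing first over $t_\ell$ and then over the other gaps gives $B_\ell\leq cB_{\ell-1}$. Hence $A_N(\mu)=B_N\leq c^NB_0=c^NA_N(\mu')$.
\end{proof}

\section{Proofs of Theorems \ref{bounds} and \ref{sharp}}

For $b\geq0$ set
\begin{equation*}
K_b(n)=K(n)e^{-bn},\qquad D(b)=p(K)-p(K_b),\qquad D_0(b)=-\log\langle K_b,1\rangle.
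\end{equation*}
Note that $D_0$ is the function $D$ for $\beta=0$. By Lemma \ref{convex}, $D$ is concave and continuous, and $D(0)=0$. Since $K_{b+b'}\leq e^{-b'}K_b$, we have
\begin{equation}\label{slope}
D(b+b')\geq D(b)+b'\qquad\text{for }b,b'\geq0.
\end{equation}
Thus $D$, and in particular $D_0$, is an increasing bijection of $[0,\infty)$ onto itself.

\paragraph{Characterization of the annealed free energy.}
The following is the counterpart of \cite[Proposition 4.3]{Poisat}. In the present setting it amounts to summing one series in two orders.

\begin{pr}\label{charac}
We have $h_c^a(\beta)=-\beta^2/2-p(K)$ and, for all $\delta\geq0$,
\begin{equation*}
F^a(\beta,h_c^a(\beta)+\delta)=D^{-1}(\delta),\qquad F(0,\delta)=D_0^{-1}(\delta).
\end{equation*}
\end{pr}

\begin{proof}
By (\ref{HZ}), for $b\geq0$,
\begin{equation*}
\sum_{n\geq1}e^{-bn}Z_n=\sum_{N\geq1}e^{uN}A_N(K_b).
\end{equation*}
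The left side converges if $b>F^a(\beta,h)$ and diverges if $b<F^a(\beta,h)$. The right side converges if $D(b)>u+p(K)$ and diverges if $D(b)<u+p(K)$. As $F^a\geq0$, this forces $F^a(\beta,h)=D^{-1}\big(\max\{u+p(K),0\}\big)$. The formula for $F(0,\cdot)$ is the case $\beta=0$, in which $p(K)=0$.
\end{proof}

It remains to compare $D$ with $D_0$.

\begin{proof}[Proof of Theorem \ref{bounds}]
Write $C=C_\beta$ and $x=\langle K-K_b,1\rangle/\langle K_b,1\rangle$, so that $1+x=e^{D_0(b)}$. Every $g\in\mathcal{G}$ takes its values in $[C^{-1/2},C^{1/2}]$, and $K-K_b\geq0$. Using Bernoulli's inequality for the two outer bounds, we get
\begin{equation*}
(1+x)^{1/C}\leq1+\frac xC\leq\frac{\langle K,g\rangle}{\langle K_b,g\rangle}\leq1+Cx\leq(1+x)^C.
\end{equation*}
Two applications of Lemma \ref{replace} yield
\begin{equation}\label{DD}
D_0(b)/C\leq D(b)\leq C\,D_0(b)\qquad\text{for all }b\geq0.
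\end{equation}
Now take $b=F^a(\beta,h_c^a(\beta)+\delta)$, so that $D(b)=\delta$. Then $\delta/C\leq D_0(b)\leq C\delta$, and applying $D_0^{-1}=F(0,\cdot)$ gives the first claim. If $m<\infty$, then $D_0(b)\leq mb$ by Jensen's inequality. With (\ref{slope}) and (\ref{DD}) this gives $b\leq\delta\leq Cmb$, which is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We show that $D(b)/D_0(b)$ converges as $b\searrow0$. Let $\vartheta(b)=\langle K-K_b,1\rangle$. Then $\vartheta(b)\to0$ and $D_0(b)\sim\vartheta(b)$. Moreover $\vartheta(b)/b\to m$ by monotone convergence.

\medskip
\textit{Step 1: Finite mean.} By concavity $D(b)/b$ is monotone, so it has a limit. If $m<\infty$, then $D_0(b)\sim mb$, and $D(b)/D_0(b)$ has a limit too.

\medskip
\textit{Step 2: Removing mass at one point.} For $R\geq1$ and $0\leq s<K(R)$, let
\begin{equation*}
\psi_R(s)=p(K)-p(K-s\ind{R}),
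\end{equation*}
where $\ind{R}$ is the indicator function of $\{R\}$. We have $K-s\ind{R}=Ke^{-y\ind{R}}$ with $y=-\log(1-s/K(R))$, and $y\sim s/K(R)$ as $s\searrow0$. As a function of $y$, $\psi_R$ is concave by Lemma \ref{convex}. It lies between $0$ and $y$, because $e^{-y}K\leq Ke^{-y\ind{R}}\leq K$. Hence the limit
\begin{equation*}
a_R=\lim_{s\searrow0}\psi_R(s)/s
\end{equation*}
exists in $[0,\infty)$.

\medskip
\textit{Step 3: Infinite mean.} Suppose that $m=\infty$. The probability distribution $\pi_b=(K-K_b)/\vartheta(b)$ escapes to infinity as $b\searrow0$, since $\pi_b(n)\leq nK(n)\,b/\vartheta(b)\to0$ for each $n$. As $\varepsilon(n)\to0$, it follows that
\begin{equation*}
\sup_{g\in\mathcal{G}}|\langle\pi_b,g\rangle-1|\leq\langle\pi_b,e^{\varepsilon}-1\rangle\longrightarrow0.
\end{equation*}
Fix $\eta>0$ and choose $R$ with $\varepsilon(R)<\eta$. For all small $b$ and all $g\in\mathcal{G}$,
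\begin{equation*}
e^{-\eta}g(R)\leq e^{\varepsilon(R)-\eta}\leq\langle\pi_b,g\rangle\leq e^{\eta-\varepsilon(R)}\leq e^{\eta}g(R).
\end{equation*}
Since $K_b=K-\vartheta(b)\pi_b$, this gives
\begin{equation*}
\big\langle K-e^{\eta}\vartheta(b)\ind{R},\,g\big\rangle\leq\langle K_b,g\rangle\leq\big\langle K-e^{-\eta}\vartheta(b)\ind{R},\,g\big\rangle.
\end{equation*}
For small $b$ we have $e^{\eta}\vartheta(b)<K(R)$, so all three functions are weights, and Lemma \ref{replace} gives
\begin{equation*}
\psi_R\big(e^{-\eta}\vartheta(b)\big)\leq D(b)\leq\psi_R\big(e^{\eta}\vartheta(b)\big).
\end{equation*}
Dividing by $D_0(b)\sim\vartheta(b)$ and using Step 2, we obtain
\begin{equation*}
\limsup_{b\searrow0}\frac{D(b)}{D_0(b)}\leq e^{\eta}a_R\leq e^{2\eta}\liminf_{b\searrow0}\frac{D(b)}{D_0(b)}.
\end{equation*}
As $\eta$ is arbitrary, the ratio converges.

\medskip
\textit{Step 4: Conclusion.} Call the limit $\kappa_\beta$. It belongs to $[1/C_\beta,C_\beta]$ by (\ref{DD}). The number $b=F^a(\beta,h_c^a(\beta)+\delta)=D^{-1}(\delta)$ tends to $0$ with $\delta$, so $D_0(b)=(1+o(1))\,\delta/\kappa_\beta$. Applying $D_0^{-1}=F(0,\cdot)$ proves (\ref{sharpeq}).

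If $\alpha>0$, then $F(0,\cdot)$ is increasing and, by Theorem \ref{hom}, regularly varying at $0$ with index $\gamma$. The right side of (\ref{sharpeq}) is therefore equivalent to $\kappa_\beta^{-\gamma}F(0,\delta)$, and the three cases follow.
\end{proof}

\section{Proof of Theorem \ref{curve}}

\begin{proof}
Let $S=\sum_n\rho_nP(n\in\tau)=\sum_{d\geq1}E\rho_{\tau_d}$; both series converge absolutely. Assume first that $r(1)<\infty$, and write $H_N$ for $H_N(T_1,\ldots,T_N)$. By (\ref{unif}),
\begin{equation*}
\Big|\frac{p(K)}{\beta^2}-\frac{1}{N\beta^2}\log Ee^{\beta^2H_N}\Big|\leq\frac{r(1)}{N}.
\end{equation*}
For fixed $N$ the variable $H_N$ is bounded, so $\beta^{-2}\log Ee^{\beta^2H_N}\to EH_N$ as $\beta\searrow0$. Moreover,
\begin{equation*}
\frac{EH_N}{N}=\sum_{d=1}^N\Big(1-\frac{d-1}{N}\Big)E\rho_{\tau_d}\longrightarrow S\qquad\text{as }N\to\infty.
\end{equation*}
Letting $\beta\searrow0$ and then $N\to\infty$ shows that $p(K)/\beta^2\to S$. Proposition \ref{charac} gives the result in this case.

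In general, (\ref{trunc}) shows that $Z_n$ lies between the values of $Z_n^{[q]}$ at $h-\beta^2s_q$ and at $h+\beta^2s_q$. Hence the critical points of the two models differ by at most $\beta^2s_q$. The first part applies to the truncated model, and $|S-S^{[q]}|\leq s_q$. So
\begin{equation*}
\limsup_{\beta\searrow0}\Big|\frac{h_c^a(\beta)}{\beta^2}+\frac12+S\Big|\leq2s_q,
\end{equation*}
and the right side vanishes as $q\to\infty$.
\end{proof}

\end{document}
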